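\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfOmega}{\boldsymbol{\Omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\D}{\Delta}

\begin{document}

\title[A filtered Laplacian and adiabatic limits]{A filtered Laplacian and
adiabatic limits for Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of \'Alvarez L\'opez and Kordyukov that
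counts the small eigenvalues of the Laplacian in the adiabatic limit of a
Riemannian foliation. A zero order change of the coderivative produces an
elliptic operator that commutes with the de~Rham derivative and preserves the
filtration of the foliation. Standard elliptic theory and linear algebra then
give the theorem, for every metric and every term of the spectral sequence.
Leafwise heat flow and the $L^2$~spectral sequence are not needed. The
convergence of the corresponding eigenforms is also obtained.
\end{abstract}

\maketitle

\tableofcontents

%--------------------------------------------------------------

\section{Introduction and main results}\label{s:intro}

Fix a smooth foliation $\calF$ of a closed manifold $M$ of positive dimension,
and any Riemannian metric $g$ on $M$. Write $g_F$ and $g_\perp$ for the metrics
that $g$ induces on the tangent bundle $T\calF$ of the leaves and on its
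orthogonal complement. The {\em adiabatic limit\/} is the degeneration, as
$h\downarrow0$, of the metrics
$$
g_h=h^{-2}g_\perp\oplus g_F\;,\qquad 0<h\le1\;.
$$
We are concerned with its effect on the eigenvalues
$$
0\le\lambda_1^r(h)\le\lambda_2^r(h)\le\cdots
$$
of the Laplacian of $g_h$ on $r$-forms, $0\le r\le\dim M$, repeated according
to multiplicity.

Such limits go back to Witten \cite{Witten}. For fibrations, Mazzeo and Melrose
\cite{MazzeoMelrose} found that the decay rates of the eigenvalues are governed
by the Leray spectral sequence. Forman \cite{Forman} treated Riemannian
foliations whose leafwise Laplacian has a spectral gap at zero. Recall that
$\calF$ is {\em Riemannian\/} when its normal bundle has a holonomy invariant
metric. The gap hypothesis was removed by \'Alvarez L\'opez and Kordyukov
\cite{AK}.

Their result involves the {\em differentiable spectral sequence\/} $E_k$ of
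$\calF$, obtained by filtering the de~Rham complex $(\Omega,d)$ by transverse
degree. The $C^\infty$~topology induces a possibly non-Hausdorff topology on
$E_1$, and $\widehat E_1$ stands for the quotient of $E_1$ by the closure of
zero. Put
$$
m_1^r=\dim\widehat E_1^r\;,\qquad m_k^r=\dim E_k^r\quad(k\ge2)\;,
$$
with values in $\{0,1,\dots,\infty\}$. Equality \eqref{e:main} below is the
main theorem of \cite{AK}, and our purpose is to give a simple proof of it.

\begin{MainThm}\label{mt:eigenvalues}
If $\calF$ is Riemannian, then, for any metric $g$ and every $k\ge1$,
\begin{equation}\label{e:main}
m_k^r=\sharp\left\{\,i\ \left|\ \lambda_i^r(h)\in O(h^{2k})
\text{ as } h\downarrow0\right.\right\}\;.
\end{equation}
More precisely:
\begin{itemize}
\item[(i)] If $k\ge2$, then $m_k^r<\infty$ and there is some $C>0$ such that,
for $0<h\le1$,
$$
\lambda_i^r(h)\le Ch^{2k}\quad\text{if } i\le m_k^r\;,\qquad
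\lambda_i^r(h)\ge C^{-1}h^{2k-2}\quad\text{if } i>m_k^r\;.
$$
\item[(ii)] We have $\lambda_i^r(h)\in O(h^2)$ if $i\le m_1^r$, and
$h^{-2}\lambda_i^r(h)\to\infty$ if $i>m_1^r$.
\end{itemize}
\end{MainThm}

In \cite{AK}, one inequality in \eqref{e:main} is deduced from a convergence
theorem for eigenforms. Here that theorem is not needed, but a version of it
follows with little additional work. Let $\Theta_h$ be multiplication by $h^u$
on forms of transverse degree $u$, and let $\D_h$ be the conjugate of the
Laplacian of $g_h$ by $\Theta_h$. It is symmetric in the space $\bfOmega$ of
$L^2$~forms defined by $g$. One has $E_k\cong z_k/b_{k-1}$ for certain
subspaces $b_{k-1}\subset z_k\subset\Omega$, recalled in
Section~\ref{ss:general}. With $\cl$ denoting closure in $\bfOmega$, set
\begin{equation}\label{e:Hk}
\bfH_k=\cl(z_k)\cap b_{k-1}^\perp\;,\qquad k\ge1\;.
\end{equation}

\begin{MainThm}\label{mt:eigenforms}
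Suppose that $\calF$ is Riemannian. Let $h_i\downarrow0$, and let
$\omega_i\in\Omega^r$ have norm one. Assume that
$\langle\D_{h_i}\omega_i,\omega_i\rangle$ is in $O(h_i^2)$ if $k=1$, and in
$o(h_i^{2k-2})$ if $k\ge2$. Then a subsequence of the $\omega_i$ converges in
$\bfOmega$ to an element of $\bfH_k^r$.
\end{MainThm}

\begin{MainCor}\label{mc:eigenspaces}
If $\calF$ is Riemannian and $m_k^r<\infty$, then $\dim\bfH_k^r=m_k^r$, and the
span of the first $m_k^r$ eigenforms of $\D_h$ on $\Omega^r$ converges to
$\bfH_k^r$ as $h\downarrow0$.
\end{MainCor}

These two statements are compared with those of \cite{AK} in
Remarks~\ref{r:comparison} and~\ref{r:k=1}. The results of \cite{AK} about
Forman's nested sequence are not considered here.

The only earlier proof of \eqref{e:main} known to us is the original one; see
\cite{KordyukovYakovlev} for a survey, and \cite{Popovici} for an adaptation of
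that proof to the Fr\"olicher spectral sequence. It starts from the Hodge
theory of $\widehat E_1$ and $E_2$, which comes from the long time analysis of
leafwise heat flow in \cite{AKheat}. It then compares $E_k$ with an
$L^2$~spectral sequence, and describes harmonic representatives of the higher
terms by an induction on $k$. None of these steps is used below. The analysis
that we quote is textbook material about elliptic operators on closed
manifolds, listed in Section~\ref{ss:elliptic}.

The proof runs as follows. We construct a non-symmetric operator of Laplace
type, $\square=d\tau+\tau d$, that preserves the filtration
(Proposition~\ref{p:box}). This is the only place where the Riemannian
hypothesis enters. The generalized kernel of $\square$ is a finite dimensional
subcomplex onto which $\Omega$ retracts. After cancelling some pairs of
generators, we get a projection $P$ of rank $\dim E_k$ with $\id-P=dK+Kd$,
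where $dP$ raises the filtration by at least $k$ and $K$ lowers it by at most
$k-1$. For the metric $g_h$, the norms of $dP$ and $K$ are therefore in
$O(h^k)$ and $O(h^{1-k})$, and this gives the two bounds in
Theorem~\ref{mt:eigenvalues}-(i). For part~(ii) we use G\aa rding's inequality
for $\square$, and a mollifier obtained from $\square$ that commutes with the
leafwise derivative.

Several of these ideas have earlier sources. Sarkaria \cite{Sarkaria} proved
that $E_2$ has finite dimension for transitive foliations by means of a compact
filtered operator homotopic to the identity, and our use of $\square$ is
modelled on his argument; for finiteness in the Riemannian case, see
\cite{Alvarez,Masa}. The commutation relation behind Proposition~\ref{p:box} is
a variant of the key identity of \cite[Section~3]{AKheat}. Non-symmetric
elliptic operators that preserve the basic forms occur in
\cite{ParkRichardson,Mason}, and coderivatives built from adapted connections
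occur in \cite{BaudoinGrong}. That bounded chain homotopies control the
spectrum near zero is a principle of Gromov and Shubin \cite{GromovShubin}. The
cancellation of pairs is the elementary step in the normal form of a filtered
complex \cite{Barannikov}, and it replaces the decomposition in
\cite[Section~4.3]{AK}. Finally, $\Theta_h$ is taken from
\cite{MazzeoMelrose,Forman}, while the spaces $z_k,b_k$ and the use of a
Sobolev bound to get convergent eigenforms are taken from \cite{AK}.

%--------------------------------------------------------------

\section{Differentiable spectral sequence}\label{s:spectral}

\subsection{General properties}\label{ss:general}

Inner products, norms and adjoints refer to $g$, and ``bounded'' means bounded
for the $L^2$~norm $\|\cdot\|$. The letter $C$ denotes positive constants
independent of $h$.

Let $\Omega^{u,v}$ be the space of smooth sections of
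$\bigwedge^uT\calF^{\perp\ast}\otimes\bigwedge^vT\calF^\ast$, and let $\pi_u$
be the projection of $\Omega$ onto $\Omega^{u,\cdot}$. The filtration is formed
by the subcomplexes $\Omega_u=\bigoplus_{a\ge u}\Omega^{a,\cdot}$, $u\in\Z$.
Omitting the total degree from the notation, the terms of its spectral sequence
are $E_k=\bigoplus_uE_k^{u,\cdot}$, where
\begin{gather*}
Z_k^{u,\cdot}=\Omega_u\cap d^{-1}(\Omega_{u+k})\;,\qquad
B_k^{u,\cdot}=\Omega_u\cap d(\Omega_{u-k})\;,\\
E_k^{u,\cdot}=Z_k^{u,\cdot}\big/
\big(Z_{k-1}^{u+1,\cdot}+B_{k-1}^{u,\cdot}\big)\;.
\end{gather*}
A single superscript $r$ always selects the part of total degree $r$. The
kernel of $\pi_u$ in $Z_k^{u,\cdot}$ is $Z_{k-1}^{u+1,\cdot}$. Hence, for
$k\ge1$,
\begin{equation}\label{e:Ek}
E_k\cong z_k/b_{k-1}\;,\qquad\text{where}\quad
z_k=\bigoplus_u\pi_uZ_k^{u,\cdot}\;,\quad b_k=\bigoplus_u\pi_uB_k^{u,\cdot}\;.
\end{equation}

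A linear operator $A$ on $\Omega$ is the finite sum of its components
$A_{(j)}=\sum_u\pi_{u+j}A\pi_u$. We say that $A$ has {\em filtration\/} $\ge j$
if $A(\Omega_u)\subset\Omega_{u+j}$ for all $u$, or equivalently if $A_{(i)}=0$
for $i<j$. Set
$$
A_h=\Theta_hA\Theta_h^{-1}=\sum_jh^jA_{(j)}\;,
$$
and write $A_0=A_{(0)}$ when $A$ has filtration $\ge0$. Clearly,
\begin{equation}\label{e:norm}
\|A_h\|\le Ch^j\qquad\text{if $A$ is bounded and has filtration $\ge j$}\;.
\end{equation}

In particular $d_h=d_0+hd_{(1)}+h^2d_{(2)}$, where $d_0$ is the leafwise
derivative and $d_0^2=0$. Let $\delta_h$ be the formal adjoint of $d_h$, for
$0\le h\le1$. Up to a constant factor, $\Theta_h$ is an isometry from the
$L^2$~norm of $g_h$ to that of $g$. So, for $h>0$,
$$
\D_h=d_h\delta_h+\delta_hd_h\;,\qquad
\langle\D_h\omega,\omega\rangle=\|d_h\omega\|^2+\|\delta_h\omega\|^2\;,
$$
and the eigenvalues of $\D_h$ on $\Omega^r$ are the $\lambda_i^r(h)$.

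For $k=1$ we have $z_1=\ker d_0$ and $b_0=d_0\Omega$. The numerator and the
denominator of $E_1^{u,\cdot}$ are the topological direct sums of
$\Omega_{u+1}$ with $\pi_uz_1$ and with $\pi_ub_0$. Therefore, with a bar
denoting $C^\infty$~closure,
\begin{equation}\label{e:hatE1}
\widehat E_1\cong z_1\big/\,\overline{b_0}\;.
\end{equation}

\subsection{Operators of Laplace type}\label{ss:elliptic}

A second order differential operator $A$ on a Riemannian vector bundle $V$ over
$M$ is of {\em Laplace type\/} if its principal symbol is $|\xi|^2\id$ for some
metric on $M$. It is not required to be symmetric. Let $W^s$ denote the Sobolev
spaces, with norms $\|\cdot\|_s$. Besides Rellich's theorem and the spectral
theorem for $\D_h$, we use the following standard facts.

\begin{itemize}
\item[(E1)] G\aa rding's inequality:
$\|\omega\|_1^2\le C\left(\langle A\omega,\omega\rangle+\|\omega\|^2\right)$
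for all $\omega\in C^\infty(V)$.

\item[(E2)] For all large $n$ we have $C^\infty(V)=\ker A^n\oplus\im A^n$. The
first summand has finite dimension, the projection onto it is bounded, and $A$
is bijective on the second summand. The Green operator, equal to $0$ on the
first summand and to $A^{-1}$ on the second one, is bounded from $L^2$ to
$W^2$.

\item[(E3)] The heat operators $e^{-tA}$, $t>0$, have smooth kernels and
satisfy $(e^{-tA})^\ast=e^{-tA^\ast}$. For smooth $\omega$, the family
$e^{-tA}\omega$ is the unique smooth solution of the heat equation with initial
value $\omega$. As $t\downarrow0$, we have $e^{-tA}\omega\to\omega$ in
$C^\infty$ if $\omega$ is smooth, and in $L^2$ if $\omega\in L^2$.
\end{itemize}

Property (E1) follows by integration by parts. For large $c$, it makes $A+c$ an
isomorphism $W^2\to L^2$, so that $A(A+c)^{-1}=\id-c(A+c)^{-1}$ is a compact
perturbation of the identity. Property (E2) is the Riesz decomposition of this
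operator, together with elliptic regularity; see also \cite[\S8]{Shubin}. For
(E3), see \cite[Chapter~2]{BGV}.

\subsection{A filtered Laplacian for Riemannian foliations}\label{ss:box}

For the remainder of the paper, $\calF$ is Riemannian.

\begin{Prop}\label{p:box}
There is a first order differential operator $\tau$ on $\Omega$, of degree $-1$
and filtration $\ge-1$, such that $\square=d\tau+\tau d$ is of Laplace type and
has filtration $\ge0$.
\end{Prop}

\begin{proof}
Give $T\calF^\perp\cong TM/T\calF$ a holonomy invariant metric $g'_\perp$, and
let $g'=g'_\perp\oplus g_F$. Then $\calF$ is locally defined by Riemannian
submersions $f:(U,g')\to B$, any two of which differ locally by an isometry of
their bases. Call a section $X$ of $T\calF^\perp|_U$ {\em basic\/} if it is the
lift of a vector field $\bar X$ on $B$. The local flow of such an $X$ takes
fibers of $f$ to fibers of $f$.

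Define a connection $\nabla$ on $TM$ as the direct sum of two connections. On
$T\calF^\perp|_U\cong f^\ast TB$, take the pull-back of the Levi-Civita
connection $\nabla^B$; these local connections agree on overlaps. On $T\calF$,
let $\nabla_XY$ be the component of $[X,Y]$ in $T\calF$ when $X$ is orthogonal
to the leaves (this is tensorial in $X$), and use any fixed connection of
$T\calF$ when $X$ is tangent to the leaves. Set
$$
\tau=-\sum_j\iota_{e_j}\nabla_{e_j}\;,
$$
where $(e_j)$ is any local $g'$-orthonormal frame. With the Levi-Civita
connection of $g'$ in place of $\nabla$, this formula gives the coderivative of
$g'$. So $\tau$ differs from that coderivative by an operator of order zero,
and $\square$ is of Laplace type.

Since $\nabla$ preserves the bigrading, we have
$$
\tau=\tau_{(-1)}+\tau_{(0)}\;,\qquad
\tau_{(-1)}=-\sum_a\iota_{X_a}\nabla_{X_a}\;,
$$
where $(X_a)$ is a local basic $g'$-orthonormal frame of $T\calF^\perp$. Thus
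the only possible component of $\square$ with negative index is
$\square_{(-1)}=d_0\tau_{(-1)}+\tau_{(-1)}d_0$. To see that it vanishes, it is
enough to show that $d_0$ anticommutes with $\iota_X$ and commutes with
$\nabla_X$ for every basic $X$.

Locally, any form is a sum of products $f^\ast\alpha\wedge\beta$, where
$\alpha$ is a $u$-form on $B$ and $\beta$ has transverse degree zero. Identify
$\beta$ with its restriction to the fibers, and let $d_F$ be the de~Rham
derivative of the fibers. If $Y$ is tangent to the fibers, then so is $[X,Y]$,
whence $\nabla_XY=[X,Y]$. Therefore $\nabla_X\beta=\calL_X\beta$, the
derivative of the fiberwise form $\beta$ along the flow of $X$. We get
\begin{align*}
d_0(f^\ast\alpha\wedge\beta)&=(-1)^uf^\ast\alpha\wedge d_F\beta\;,\\
\iota_X(f^\ast\alpha\wedge\beta)&=f^\ast(\iota_{\bar X}\alpha)\wedge\beta\;,\\
\nabla_X(f^\ast\alpha\wedge\beta)&=f^\ast(\nabla^B_{\bar X}\alpha)\wedge\beta
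+f^\ast\alpha\wedge\calL_X\beta\;.
\end{align*}
Moreover $\calL_Xd_F=d_F\calL_X$, because the flow of $X$ takes fibers to
fibers. Both relations follow.
\end{proof}

Note that $d\square=d\tau d=\square d$, and hence $d_0\square_0=\square_0d_0$.
Since the principal symbol of $\square$ is scalar, the components
$\square_{(j)}$ with $j>0$ have order at most one. In particular $\square_0$ is
of Laplace type too.

%--------------------------------------------------------------

\section{Spectral sequence and small eigenvalues}\label{s:small}

\subsection{An eigenvalue estimate}\label{ss:estimate}

The upper bounds in both parts of Theorem~\ref{mt:eigenvalues} come from the
following inequality.

\begin{Lem}\label{l:upper}
Let $Q$ be a bounded projection of $\Omega^r$, not necessarily orthogonal, of
finite rank $m\ge1$. If $Qd_h$ is bounded on $\Omega^{r-1}$, then
$$
\lambda_m^r(h)^{1/2}\le\|Qd_h\|+\|Q\|\,\|d_hQ\|\;.
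$$
\end{Lem}

\begin{proof}
We may assume that $\lambda=\lambda_m^r(h)>0$. Let $N\subset\Omega^r$ be the
orthogonal complement of the eigenforms of $\D_h$ with eigenvalue less than
$\lambda$. Its codimension is less than $m$, so there is some
$\omega\in N\cap\im Q$ of norm one. Write $\omega=\D_h\eta$ with $\eta\in N$
and $\|\eta\|\le\lambda^{-1}$. Then $\omega=d_h\xi+\zeta$, where
$\xi=\delta_h\eta$ and $\zeta=\delta_hd_h\eta$. Here $\zeta\in N$, because
$\delta_hd_h$ is symmetric and commutes with $\D_h$. Also $\delta_h\zeta=0$ and
$d_h\zeta=d_h\omega=d_hQ\omega$. Hence
$$
\|\xi\|^2\le\langle\D_h\eta,\eta\rangle\le\lambda^{-1}\;,\qquad
\lambda\,\|\zeta\|^2\le\langle\D_h\zeta,\zeta\rangle\le\|d_hQ\|^2\;.
$$
Now use that $1=\|Q\omega\|\le\|Qd_h\|\,\|\xi\|+\|Q\|\,\|\zeta\|$.
\end{proof}

\subsection{The terms $E_k$ for $k\ge2$}\label{ss:Ek}

\begin{Prop}\label{p:retraction}
For each $k\ge2$, there are bounded operators $P$ and $K$ on $\Omega$, of
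degrees $0$ and $-1$, with the following properties:
\begin{itemize}
\item[(i)] $P$ is a projection of finite rank and filtration $\ge0$, the
operator $K$ has filtration $\ge1-k$, and $\id-P=dK+Kd$.
\item[(ii)] The operator $dP=Pd$ is bounded and has filtration $\ge k$.
\item[(iii)] We have $z_k=\im P_0\oplus b_{k-1}$, and the rank of $P$ on
$\Omega^r$ is $m_k^r$.
\end{itemize}
\end{Prop}

\begin{proof}
We first arrange (i). Let $P$ and $G$ be the projection and the Green operator
that (E2) gives for $\square$. They commute with $d$, because $\square$ does.
Each $\Omega_u^r$ is the space of sections of a vector bundle, and $\square$
restricts to an operator of Laplace type on it. The two summands that (E2)
gives for this restriction lie in the corresponding summands of $\Omega$, so
$P$ and $G$ preserve $\Omega_u^r$. Then $K=\tau G$ is bounded and has
filtration $\ge-1\ge1-k$, and $dK+Kd=\square G=\id-P$.

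Next, let $(P,K)$ be any pair of bounded operators satisfying (i). Then
$dP=Pd$, and this operator is bounded since $\im P$ has finite dimension.
Suppose that (ii) fails. Let $j$ be the largest integer such that $dP$ has
filtration $\ge j$; thus $0\le j<k$. For some $u$ and $s$ there is an
$x\in P(\Omega_u^s)$ with $dx\in\Omega_{u+j}$ and $y=\pi_{u+j}dx\ne0$. Define
$$
\phi(\omega)=\frac{\langle P\omega,y\rangle}{\|y\|^2}\;,\qquad
A\omega=\phi(\omega)\,x\;,\qquad e=dA+Ad\;.
$$
The functional $\phi$ vanishes on $\Omega_{u+j+1}$, the functional
$\phi\circ d$ vanishes on $\Omega_{u+1}$, and both are bounded. So $A$ is
bounded of filtration $\ge-j\ge1-k$, and $dA$ and $Ad$ are bounded of
filtration $\ge0$. From $\phi(x)=0$ and $\phi(dx)=1$ we get $A^2=0$ and
$AdA=A$, whence $e^2=e$; also $ex=x$. Moreover $PA=AP=A$, so $Pe=eP=e$.
Therefore $(P-e,K+A)$ satisfies (i), and $P-e$ has smaller rank than $P$. After
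finitely many such steps, both (i) and (ii) hold.

Finally we deduce (iii). Note that $P_0$ is a projection, and that
$\pi_uP=P_0\pi_u$ on $\Omega_u$. By (ii) we have
$P(\Omega_u)\subset Z_k^{u,\cdot}$ and
$P(B_{k-1}^{u,\cdot})\subset\Omega_{u+1}$. Thus $\im P_0\subset z_k$ and
$P_0(b_{k-1})=0$. If $\omega\in Z_k^{u,\cdot}$, then
$K\omega\in\Omega_{u+1-k}$ and $Kd\omega\in\Omega_{u+1}$. Hence
$$
dK\omega=\omega-P\omega-Kd\omega\in B_{k-1}^{u,\cdot}\;,\qquad
(\id-P_0)\pi_u\omega=\pi_udK\omega\in b_{k-1}\;.
$$
So $z_k=\im P_0\oplus b_{k-1}$, and $P_0$ has rank $m_k^r$ on $\Omega^r$ by
\eqref{e:Ek}. The conjugates $P_h$ of $P$ converge in norm to $P_0$. Two
projections at distance less than one have the same rank, since each is
injective on the image of the other. So $P$ also has rank $m_k^r$ on
$\Omega^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:eigenvalues}-(i)]
Take $P$ and $K$ from Proposition~\ref{p:retraction}, which shows that
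$m=m_k^r$ is finite. By \eqref{e:norm},
$$
\|P_h\|\le C\;,\qquad\|d_hP_h\|=\|P_hd_h\|\le Ch^k\;,\qquad
\|K_h\|\le Ch^{1-k}\;.
$$
If $m\ge1$, Lemma~\ref{l:upper} with $Q=P_h$ gives
$\lambda_m^r(h)\le Ch^{2k}$. On the other hand, the span of the first $m+1$
eigenforms of $\D_h$ on $\Omega^r$ contains some $\omega$ of norm one with
$P_h\omega=0$. Then $\omega=d_hK_h\omega+K_hd_h\omega$, and so
$$
1=\langle K_h\omega,\delta_h\omega\rangle+\langle K_hd_h\omega,\omega\rangle
\le2Ch^{1-k}\,\lambda_{m+1}^r(h)^{1/2}\;.
$$
This is the required lower bound.
\end{proof}

\subsection{The term $\widehat E_1$}\label{ss:E1}

Let $\bfH$ be the orthogonal complement of $d_0\Omega+\delta_0\Omega$ in
$\bfOmega$. Since $d_0^2=0$, there is an orthogonal decomposition
\begin{equation}\label{e:decomposition}
\bfOmega=\bfH\oplus\cl(d_0\Omega)\oplus\cl(\delta_0\Omega)\;.
\end{equation}

\begin{Lem}\label{l:mollifier}
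Every element of $\bfH^r$ is an $L^2$~limit of forms in
$\Omega^r\cap\ker d_0$, and also of forms in $\Omega^r\cap\ker\delta_0$.
Moreover $\dim\bfH^r=m_1^r$.
\end{Lem}

\begin{proof}
Let $S_t=e^{-t\square_0}$. Since $\square_0$ commutes with $d_0$, the
uniqueness in (E3) gives $S_td_0=d_0S_t$ on $\Omega$, and hence
$S_t^\ast\delta_0=\delta_0S_t^\ast$. If $\omega\in\bfH^r$, then $S_t\omega$ and
$S_t^\ast\omega$ are smooth and converge to $\omega$ in $\bfOmega$. For all
$\gamma\in\Omega$ we have
$$
\langle d_0S_t\omega,\gamma\rangle
=\langle\omega,\delta_0S_t^\ast\gamma\rangle=0\;,\qquad
\langle\delta_0S_t^\ast\omega,\gamma\rangle
=\langle\omega,d_0S_t\gamma\rangle=0\;,
$$
which proves the first assertion.

It follows that the orthogonal projection $z_1^r\to\bfH^r$ has dense image. By
\eqref{e:decomposition}, and because $z_1\perp\delta_0\Omega$, its kernel is
$z_1^r\cap\cl(b_0)$. This space contains $\overline{b_0^r}$. Conversely,
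suppose that $\alpha\in\Omega^r$ is the $L^2$~limit of a sequence
$d_0\gamma_j$. For each $t>0$ we have
$d_0S_t\gamma_j=S_td_0\gamma_j\to S_t\alpha$ in $C^\infty$, so
$S_t\alpha\in\overline{b_0}$. Letting $t\downarrow0$, we get
$\alpha\in\overline{b_0}$. By \eqref{e:hatE1}, $\widehat E_1^r$ is thus
isomorphic to a dense subspace of $\bfH^r$. So the two dimensions are either
both infinite, or finite and equal.
\end{proof}

\begin{Lem}\label{l:compactness}
Let $h_i\downarrow0$, and let $\omega_i\in\Omega^r$ satisfy $\|\omega_i\|=1$
and $\langle\D_{h_i}\omega_i,\omega_i\rangle\in O(h_i^2)$. Then a subsequence
of the $\omega_i$ converges in $\bfOmega$ to an element of $\bfH^r$.
\end{Lem}

\begin{proof}
The operators $h\tau_h$, $h(\tau_h)^\ast$ and $\square-\square_h$ are
polynomials in $h$ whose coefficients are differential operators of order at
most one. So, for $\omega\in\Omega$,
\begin{align*}
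\langle\square\omega,\omega\rangle
&=\langle\tau_h\omega,\delta_h\omega\rangle
+\langle d_h\omega,(\tau_h)^\ast\omega\rangle
+\langle(\square-\square_h)\omega,\omega\rangle\\
&\le C\,\|\omega\|_1
\left(h^{-1}\langle\D_h\omega,\omega\rangle^{1/2}+\|\omega\|\right)\;.
\end{align*}
By (E1), the $\omega_i$ are therefore bounded in $W^1$. By Rellich's theorem,
we may assume that they converge in $\bfOmega$ to some $\omega$. For
$\gamma\in\Omega$,
$$
\langle\omega,d_0\gamma\rangle=\lim_i\langle\omega_i,d_{h_i}\gamma\rangle
=\lim_i\langle\delta_{h_i}\omega_i,\gamma\rangle=0\;,
$$
and in the same way $\langle\omega,\delta_0\gamma\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:eigenvalues}-(ii)]
Let $m$ be an integer with $1\le m\le m_1^r$. Using Lemma~\ref{l:mollifier},
approximate $m$ orthonormal elements of $\bfH^r$ by forms
$\alpha_1,\dots,\alpha_m\in\Omega^r\cap\ker d_0$, and also by forms
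$\beta_1,\dots,\beta_m\in\Omega^r\cap\ker\delta_0$, so closely that the matrix
$(\langle\alpha_i,\beta_j\rangle)$ is invertible. After replacing the $\beta_j$
by linear combinations, this matrix is the identity. Then
$Q=\sum_j\langle\,\cdot\,,\beta_j\rangle\,\alpha_j$ is a projection of rank
$m$, independent of $h$. The operators
$$
d_hQ=\sum_j\langle\,\cdot\,,\beta_j\rangle\,d_h\alpha_j\;,\qquad
Qd_h=\sum_j\langle\,\cdot\,,\delta_h\beta_j\rangle\,\alpha_j
$$
have norms in $O(h)$, because $d_0\alpha_j=0$ and $\delta_0\beta_j=0$. So
$\lambda_m^r(h)\in O(h^2)$ by Lemma~\ref{l:upper}.

Now suppose that $m=m_1^r$ is finite, and that
$\lambda_{m+1}^r(h_i)\in O(h_i^2)$ for some sequence $h_i\downarrow0$. Since
$\dim\bfH^r=m$, the span of the first $m+1$ eigenforms of $\D_{h_i}$ contains
some $\omega_i\perp\bfH^r$ of norm one. This sequence contradicts
Lemma~\ref{l:compactness}. Hence $h^{-2}\lambda_{m+1}^r(h)\to\infty$.
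\end{proof}

Parts (i) and (ii) imply \eqref{e:main}, so the proof of
Theorem~\ref{mt:eigenvalues} is complete.

%--------------------------------------------------------------

\section{Asymptotics of eigenforms}\label{s:eigenforms}

We have $\bfH\subset\cl(z_1)$ by Lemma~\ref{l:mollifier}, and
$z_1\perp\delta_0\Omega$. So $\bfH$ is the space $\bfH_1$ of \eqref{e:Hk}, and
Lemma~\ref{l:compactness} is the case $k=1$ of Theorem~\ref{mt:eigenforms}.

\begin{proof}[Proof of Theorem~\ref{mt:eigenforms} for $k\ge2$]
By Lemma~\ref{l:compactness}, we may assume that
$\omega_i\to\omega\in\bfH^r\subset\cl(z_1)$. By hypothesis,
$\|d_{h_i}\omega_i\|$ and $\|\delta_{h_i}\omega_i\|$ are in $o(h_i^{k-1})$.

Let $\gamma\in\Omega_{u+1-k}$ satisfy $d\gamma\in\Omega_u$. The forms
$\gamma_i=h_i^{-u}\Theta_{h_i}\gamma$ have norms in $O(h_i^{1-k})$, and
$d_{h_i}\gamma_i=h_i^{-u}\Theta_{h_i}d\gamma\to\pi_ud\gamma$. Hence
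$$
\langle\omega,\pi_ud\gamma\rangle
=\lim_i\langle\delta_{h_i}\omega_i,\gamma_i\rangle=0\;.
$$
This shows that $\omega\perp b_{k-1}$.

To prove that $\omega\in\cl(z_k)$, take $P$ and $K$ as constructed in the proof
of Proposition~\ref{p:retraction}, and put $J=dK$. By that construction,
$J-d\tau G$ is bounded and has filtration $\ge0$. So $J$ is bounded, by (E2),
and has filtration $\ge-1$. Since $d\tau G+\tau Gd=\square G$ has filtration
$\ge0$, we get
$$
J_{(-1)}=d_0\,(\tau G)_{(-1)}=-(\tau G)_{(-1)}\,d_0\;.
$$
Thus $J_{(-1)}$ maps $\Omega$ into $b_0$ and vanishes on $z_1$. For
$\alpha\in\pi_uz_1$, it follows that $J\alpha=dK\alpha$ lies in $\Omega_u$, and
hence in $B_{k-1}^{u,\cdot}$. Therefore $J_{(0)}(z_1)\subset b_{k-1}$, and
$J_{(0)}\omega\in\cl(b_{k-1})$ by continuity. By \eqref{e:norm},
$$
\omega_i-P_{h_i}\omega_i=J_{h_i}\omega_i+K_{h_i}d_{h_i}\omega_i
=h_i^{-1}J_{(-1)}\omega_i+J_{(0)}\omega_i+o(1)
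$$
in $\bfOmega$. In the limit, $\omega-P_0\omega-J_{(0)}\omega\in\cl(b_0)$. Since
$\im P_0$, $b_{k-1}$ and $b_0$ are contained in $z_k$, we conclude that
$\omega\in\cl(z_k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mc:eigenspaces}]
Let $m=m_k^r$. The orthogonal projection $z_k^r\to\bfH_k^r$ has dense image and
vanishes on $z_k^r\cap\cl(b_{k-1})$. So $\dim\bfH_k^r\le m$, by \eqref{e:Ek}
and \eqref{e:hatE1}. By Theorem~\ref{mt:eigenvalues}, the span of the first $m$
eigenforms is well defined for small $h$, and their eigenvalues are in
$O(h^{2k})$. Given any sequence $h_i\downarrow0$, Theorem~\ref{mt:eigenforms}
shows that orthonormal bases of these spans converge, along a subsequence, to
$m$ orthonormal elements of $\bfH_k^r$. These must form a basis of $\bfH_k^r$,
and both assertions follow.
\end{proof}

\begin{Rem}\label{r:comparison}
For a bundle-like metric, the limits of the eigenforms are described in
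\cite{AK} by spaces $\calH_k$ of smooth forms. According to
\cite[Section~5.1]{AK}, there is an orthogonal decomposition
$z_k+\overline{b_0}=\calH_k\oplus(b_{k-1}+\overline{b_0})$. Taking
$L^2$~closures gives $\bfH_1=\cl(\calH_1)$, and $\bfH_k=\calH_k$ for $k\ge2$.
The smoothness of the elements of $\bfH_k$, $k\ge2$, depends on \cite{AKheat};
it is neither used nor proved again here.
\end{Rem}

\begin{Rem}\label{r:k=1}
For $k=1$, the convergence theorem in the arXiv version of \cite{AK} assumes
only that $\langle\D_{h_i}\omega_i,\omega_i\rangle\to0$. This is not enough. On
the flat torus $\R^2/\Z^2$, foliated by the circles $y=\text{const}$, the
orthonormal functions $\omega_n=\sqrt2\cos(2\pi ny)$ satisfy
$\langle\D_{h_n}\omega_n,\omega_n\rangle=4\pi^2n^{-2}$ for $h_n=n^{-2}$. The
hypothesis $O(h_i^2)$ of Theorem~\ref{mt:eigenforms} is the one available where
that result is applied in \cite{AK}.
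\end{Rem}

%--------------------------------------------------------------

\end{document}
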